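\documentclass[12pt]{article}
\usepackage[a4paper, margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{oldtheorem}{Theorem}
\renewcommand{\theoldtheorem}{\Alph{oldtheorem}}
\newtheorem{lemma}{Lemma}
\newtheorem*{conjecture}{Conjecture}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Preimages of short intervals under $\phi$ and $\sigma$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}
This paper studies how evenly the values of Euler's function $\phi$ and of the divisor sum $\sigma$ are spread when each value is counted with its multiplicity. For $a\in\{\phi,\sigma\}$, put $\Phi_a(x)=\#\{n: a(n)\le x\}$. We ask how small $H$ can be if the number $\Phi_a(x+H)-\Phi_a(x)$ of preimages of $(x,x+H]$ is to have its expected size. Our main theorem reaches the scale at which, by a conjecture of Pomerance, a single fiber of $\phi$ can outweigh the whole interval.

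Erd\H{o}s and Tur\'an \cite{Erdos} showed that $\Phi_\phi(x)\sim C_\phi x$, and Dressler \cite{Dressler} evaluated the constant. In general we set
\[
C_a=\prod_p\Big(1-\frac1p\Big)\sum_{k\ge0}\frac1{a(p^k)},\qquad\text{so that}\qquad C_\phi=\frac{\zeta(2)\zeta(3)}{\zeta(6)}.
\]
Bateman \cite{Bateman} bounded the remainder by $O(x\exp(-c\sqrt{\log x\log\log x}))$. The best estimate in the literature is from \cite{BT}:

\begin{oldtheorem}[Balazard and Tenenbaum]\label{thm:BT}
For some $c>0$,
\[
\Phi_\phi(x)=C_\phi x+O\big(x\exp(-c(\log x)^{3/5}(\log\log x)^{-1/5})\big).
\]
\end{oldtheorem}

\noindent
By subtraction, $\Phi_\phi(x+H)-\Phi_\phi(x)\sim C_\phi H$ as long as $\log(x/H)$ is at most a small multiple of $(\log x)^{3/5}(\log\log x)^{-1/5}$. We know of no earlier result in a wider range. Ascott and Ter\"av\"ainen \cite{AT} have recently found many totients in intervals of length $x^{1/2}(\log x)^{O(1)}$, but they count only a well-behaved family of $n$, which gives a lower bound.

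The obstacle to an upper bound is the existence of very popular values. Write
\[
L(x)=\exp\Big(\frac{\log x\,\log\log\log x}{\log\log x}\Big).
\]

\begin{oldtheorem}[Pomerance \cite{Pom}]\label{thm:Pom}
As $m\to\infty$, we have $\#\phi^{-1}(m)\le m/L(m)^{1+o(1)}$.
\end{oldtheorem}

\noindent
Pomerance conjectured that equality holds along a sequence of $m$. In that case the asymptotic formula fails for $H=x/L(x)^{1+\epsilon}$, for every $\epsilon>0$. This leaves the range between $\log(x/H)=(\log x)^{3/5+o(1)}$ and $\log(x/H)\sim\log L(x)$ undecided.

We treat this range by an argument like the one for primes in short intervals. The series $\sum_n a(n)^{-s}$ is controlled by the polynomials $\sum_p a(p)^{-s}$ and $\sum_p p^{-s}$, and a bound for how often these are large takes the place of a zero-density theorem. Such bounds usually come from high moments, as in Matom\"aki and Radziwi\l\l\ \cite{MR}. Here that is not directly possible, because products of shifted primes coincide far too often. (In \cite{AT} this difficulty is avoided by using only those $p$ for which $p-1$ has very few prime factors.) We therefore divide the shifted primes into three classes: the small ones, the large ones that are composed mostly of small primes, and the rest. The first class is estimated trivially and the second by Rankin's trick. In the third we take moments of the rough parts alone, since these have few factorizations. Rankin's trick was applied to preimages of $\phi$ in \cite{Pom,BFPS}, and it is combined with a separation into rough and smooth parts in \cite{Akande}. In our setting the boundary between small and large primes has to move with $\Re s$. The polynomial estimates occupy Section \ref{sec:bounds}. In Section \ref{sec:proof1} we use them to build a contour of the type introduced by Hooley and Huxley (see \cite{Ram}).

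Define
\[
K(x)=\exp\Big(\frac{\log x}{\log\log x}\big(\log\log\log x+\log\log\log\log x-5\big)\Big).
\]
Then $K(x)=L(x)^{1+o(1)}$, and $K(x)>L(x)$ for large $x$.

\begin{theorem}\label{thm:main}
Let $a\in\{\phi,\sigma\}$. For large $x$, uniformly for $x/K(x)\le H\le x$,
\[
\#\{n: x<a(n)\le x+H\}=C_aH\Big(1+O\big(\exp(-(\log x)^{1/4})\big)\Big).
\]
In particular, this holds for $x/L(x)\le H\le x$.
\end{theorem}

\noindent
Theorem \ref{thm:main} is unconditional, and it contains Theorem \ref{thm:Pom}. Its sharpness is discussed in Section \ref{sec:remarks}. Our lemmas also improve Theorem \ref{thm:BT}, given a zero-free half-plane for the zeta function.

\begin{theorem}\label{thm:global}
Let $a\in\{\phi,\sigma\}$, and suppose that $\zeta(s)\ne0$ for $\Re s>1-\delta$, for some fixed $\delta>0$. Then there is a $c>0$ such that
\[
\Phi_a(x)=C_ax+O\big(x\exp(-c(\log x)^{3/5}(\log\log x)^{2/5})\big).
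\]
\end{theorem}

\noindent
The hypothesis, with $\delta=1/8$, is part of the main theorem of the recent preprint \cite{QRH}. It is not used in the proof of Theorem \ref{thm:main}.

\medskip\noindent
\textbf{Notation and conventions.} The letters $p$ and $q$ denote primes, $\log_k$ is the $k$-fold iterated logarithm, $e(u)=e^{2\pi iu}$, and $t=\Im s$. We fix $a\in\{\phi,\sigma\}$ and write $a(p)=p+b$, so that $b=\pm1$. A positive integer is $z$-smooth if all its prime factors are at most $z$, and $z$-rough if they all exceed $z$. Each positive integer is uniquely the product of a $z$-smooth part and a $z$-rough part. We let $\Omega(n)$ count the prime factors of $n$ with multiplicity. The number $x$ is always sufficiently large. Implied constants are absolute, except that in Section \ref{sec:proof2} they may depend on $\delta$.

\section{Bounds on some Dirichlet polynomials}\label{sec:bounds}
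Put
\[
F(s)=\sum_{n\ge1}a(n)^{-s}\quad(\Re s>1),\qquad D_Y(s)=\sum_{p\le Y}\big((p+b)^{-s}-p^{-s}\big).
\]
We first bound $F$ in terms of $D_Y$, using the factorization from \cite{Bateman}. We then give two estimates for $D_Y$, one valid at every point and one valid at most points.

\begin{lemma}\label{lem:factor}
The function $F$ continues holomorphically to $\Re s>1/2$, apart from a simple pole at $s=1$ with residue $C_a$. If $T\ge2$, $3/4\le\Re s\le2$ and $|t|\le T$, then
\[
F(s)\ll\Big(\frac1{|s-1|}+T^{\max(0,1-\Re s)}\log T\Big)\exp|D_{T^2}(s)|.
\]
\end{lemma}

\begin{proof}
Write $F(s)=\zeta(s)\prod_p(1+w_p)$, where $1+w_p=(1-p^{-s})\sum_{k\ge0}a(p^k)^{-s}$. Since $a(p^k)\ge p^k/2$, for $1/2\le\Re s\le2$ we have
\[
w_p=(p+b)^{-s}-p^{-s}+O(p^{-2\Re s}),\qquad (p+b)^{-s}-p^{-s}\ll\min(1,|s|/p)\,p^{-\Re s}.
\]
This gives the continuation and the residue. Now use $|1+w|\le\exp(\Re w+|w|^2/2)$. For $\Re s\ge3/4$ we have $\sum_p|w_p|^2\ll1$ and $\sum_{p>T^2}|s|p^{-1-\Re s}\ll1$. Hence the product is $\ll\exp|D_{T^2}(s)|$. The other factor in the lemma is the elementary bound for $\zeta(s)$.
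\end{proof}

The pointwise estimate needs the following combination of the bounds of Kusmin--Landau, van der Corput and Vinogradov. It follows from \cite[Lemma 2.2]{AT}, and its main case is \cite[Theorem 8.25]{IK}.

\begin{lemma}\label{lem:vino}
Let $M\ge2$, $B>0$ and $Z\ge\max(M,2B)$. Let $f$ be a smooth real function on $[M,2M]$ with
\[
100^{-j^3}B\le \frac{u^j|f^{(j)}(u)|}{j!}\le100^{j^3}B\qquad(j\ge1,\ M\le u\le2M).
\]
Then, with an absolute $c_0>0$, every interval $I\subseteq[M,2M]$ satisfies
\[
\sum_{m\in I}e(f(m))\ll M\exp\Big(-c_0\frac{(\log M)^3}{(\log Z)^2}\Big)+\frac MB.
\]
\end{lemma}

The next lemma is proved by the method of \cite{BT} and \cite[Proposition 2.1]{AT}. We include the proof because we need it uniformly in the width of the zero-free region.

\begin{lemma}\label{lem:point}
There are absolute constants $c_1,c_2>0$ with the following property. Let $Z\ge10$ and $0<\lambda\le1/10$, and suppose that $\zeta(w)\ne0$ for $\Re w>1-2\lambda$, $|\Im w|\le4Z$. If $3/4\le\Re s\le2$, $|t|\le Z$ and $2\le X<X'\le2X\le Z$, then
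\[
\sum_{X<p\le X'}\big((p+b)^{-s}-p^{-s}\big)\ll X^{1-\Re s}(\log Z)^{c_2}\Big(X^{-\lambda/4}+\exp\Big(-c_1\frac{(\log X)^3}{(\log Z)^2}\Big)\Big).
\]
\end{lemma}

\begin{proof}
The bound is trivial unless $X$ is large and $\lambda\ge1/\log Z$. By partial summation, and since proper prime powers are negligible, it is enough to prove it for
\[
\Sigma=\sum_{X<n\le X'}\Lambda(n)\big((n+b)^{-s}-n^{-s}\big).
\]
For $\Re w\ge1-\lambda$ and $|\Im w|\le3Z$, our hypothesis gives $\zeta'(w)/\zeta(w)+1/(w-1)\ll(\log Z)^2$. Perron's formula, truncated at height $2Z$, therefore yields
\begin{equation}\label{eq:pnt}
\sum_{n\le u}\Lambda(n)n^{-it}=\frac{u^{1-it}}{1-it}+O\big(u^{1-\lambda}(\log Z)^3\big)\qquad(2\le u\le Z).
\end{equation}

Suppose first that $|t|\le X^{1+\lambda/2}$. The summand in $\Sigma$ is $\Lambda(n)n^{-it}g(n)$, where $g(u)=u^{-\Re s}((1+b/u)^{-s}-1)$. On $[X,2X]$ we have $g\ll X^{-\Re s}$ and $g'\ll X^{-1-\Re s+\lambda/2}$. So \eqref{eq:pnt} gives
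\[
\Sigma=\int_X^{X'}\big((u+b)^{-s}-u^{-s}\big)\,du+O\big(X^{1-\Re s-\lambda/2}(\log Z)^3\big).
\]
The integral equals $\int_{X'}^{X'+b}u^{-s}\,du-\int_X^{X+b}u^{-s}\,du\ll X^{-\Re s}$, which is acceptable.

Now suppose that $|t|>X^{1+\lambda/2}$. The main term in \eqref{eq:pnt} is then $O(1)$ for $u\le2X$, which disposes of the terms $\Lambda(n)n^{-s}$. Put $E=\exp(-c_0(\log X)^3/(64(\log Z)^2))$. By partial summation it remains to show that
\begin{equation}\label{eq:shifted}
\sum_{X<n\le X'}\Lambda(n)(n+b)^{-it}\ll X(\log X)^{O(1)}\big(X^{-\lambda/4}+E^{1/2}\big).
\end{equation}
Apply Vaughan's identity \cite[Proposition 13.4]{IK} with both parameters equal to $X^{1/3}$.

Up to logarithmic factors, the type I sums are bounded by
\[
\sum_{d\le X^{2/3}}\ \max_{I\subseteq[X/d,\,2X/d]}\Big|\sum_{m\in I}(dm+b)^{-it}\Big|.
\]
Lemma \ref{lem:vino} applies with $M=X/d$ and $B=|t|/2\pi$, so this is $\ll X(E+1/X)\log X$.

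The type II sums split into $O(\log X)$ sums
\[
S=\sum_{\substack{M<m\le2M,\ N<n\le2N\\ X<mn\le X'}}\alpha_m\beta_n(mn+b)^{-it},
\]
where $M,N\gg X^{1/3}$, $MN\asymp X$, and the coefficients have mean square $(\log X)^{O(1)}$. By Cauchy--Schwarz and the inequality $2|\beta_{n_1}\beta_{n_2}|\le|\beta_{n_1}|^2+|\beta_{n_2}|^2$,
\[
|S|^2\ll X(\log X)^{O(1)}\max_{n_1}\sum_{n_2}\Big|\sum_m e(f(m))\Big|,\qquad f(u)=\frac t{2\pi}\log\frac{un_2+b}{un_1+b}.
\]
Here $n_1,n_2\in(N,2N]$, and $m$ runs over a subinterval of $[M,2M]$ depending on $n_1,n_2$. By the mean value theorem, for some $\xi$ with $|\xi|\le1$,
\[
\frac{u^j|f^{(j)}(u)|}{j!}=\frac{|t|\,|n_1-n_2|}{2\pi n_1n_2}\cdot\frac{u^j}{(u+\xi)^{j+1}}.
\]
For $n_1\ne n_2$ we may therefore use Lemma \ref{lem:vino} with
\[
B=\frac{|t|\,|n_1-n_2|}{2\pi Mn_1n_2}\gg X^{\lambda/2}\,\frac{|n_1-n_2|}N.
\]
This gives $|S|^2\ll X^2(\log X)^{O(1)}(N^{-1}+E+X^{-\lambda/2})$, and \eqref{eq:shifted} follows.
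\end{proof}

We come to the estimate that holds at most points. From here to the end of Section \ref{sec:proof1}, let
\[
\kappa=\log_3x+\log_4x-3,\qquad T=\Big\lfloor\exp\Big((\kappa-1)\frac{\log x}{\log_2x}\Big)\Big\rfloor,
\]
\[
V_0=\lceil(\log x)^{3/10}\rceil,\qquad V_1=\lfloor2\log T\rfloor.
\]
To an integer $V\in[V_0,V_1]$ we attach the parameters
\[
\gamma=\frac V{\log x},\qquad\theta=\frac{\log V}{\log_2x},\qquad\gamma'=\frac\gamma\theta,\qquad z=\exp(\kappa/\gamma').
\]
They satisfy
\begin{equation}\label{eq:sizes}
\frac3{10}\le\theta\le1,\qquad\gamma\le\gamma'\ll\frac\kappa{\log_2x},\qquad\gamma\log T\le\frac{\kappa V}{\log_2x}.
\end{equation}
We will often use that $\kappa/\log_2x=o(1/\kappa)$.

\begin{lemma}\label{lem:smooth}
Uniformly for $V_0\le V\le V_1$,
\[
\sum_{m\ z\text{-smooth}}m^{-1+\gamma'}\le(\log x)^{1-\theta+1/20}.
\]
\end{lemma}

\begin{proof}
By the Euler product and Mertens' theorem, the sum is
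\[
\ll\exp\Big(\sum_{q\le z}q^{-1+\gamma'}\Big)\ll(\log z)\exp\Big(\sum_{q\le z}\frac{q^{\gamma'}-1}q\Big).
\]
Here $\log z=\kappa\theta(\log x)^{1-\theta}$, and $\log z\gg\log_2x$ by \eqref{eq:sizes}. The function $(e^{\gamma'u}-1)/u$ increases with $u$. So partial summation from $\sum_{q\le y}(\log q)/q=\log y+O(1)$ gives
\[
\sum_{q\le z}\frac{q^{\gamma'}-1}q=\int_0^\kappa\frac{e^v-1}v\,dv+O\Big(\frac{e^\kappa}{\log z}\Big)=(1+o(1))\frac{e^\kappa}\kappa=(e^{-3}+o(1))\log_2x.
\]
Since $e^{-3}<1/20$, the lemma follows.
\end{proof}

For each integer $j$ with $-T\le j<T$, consider the rectangle
\[
\mathcal B_j(V)=\{s: 1-V/\log x\le\Re s\le2,\ j\le t\le j+1\}.
\]

\begin{lemma}\label{lem:large}
Let $V\in[V_0,V_1]$ be an integer, and let $\mathcal A$ be a set of integers in $[1,2T^2]$ with $\sum_{n\in\mathcal A}1/n\le2\log_2x$. Then the inequality
\[
\Big|\sum_{n\in\mathcal A}n^{-s}\Big|\le\frac12V^{19/20}
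\]
holds throughout $\mathcal B_j(V)$ for all but at most $\frac12\exp(V-V/(2\kappa))$ of the integers $j\in[-T,T)$.
\end{lemma}

\begin{proof}
Set $X_0=V^{9/(10\gamma)}$ and $R_0=V^{1/(20\gamma)}$. Write each $n\in\mathcal A$ as $n=mr$, with $m$ its $z$-smooth part and $r$ its $z$-rough part. Partition $\mathcal A$ into
\[
\mathcal A_1=\{n\le X_0\},\qquad\mathcal A_2=\{n>X_0,\ r\le R_0\},\qquad\mathcal A_3=\{n>X_0,\ r>R_0\}.
\]

\emph{The first class.} We have
\begin{equation}\label{eq:A1}
\sum_{n\in\mathcal A_1}n^{-1+\gamma}\le X_0^\gamma\sum_{n\in\mathcal A}\frac1n\le2V^{9/10}\log_2x.
\end{equation}

\emph{The second class.} Rankin's trick gives
\[
\sum_{n\in\mathcal A_2}n^{-1+\gamma}\le X_0^{\gamma-\gamma'}\sum_{n\in\mathcal A_2}n^{-1+\gamma'}\le X_0^{\gamma-\gamma'}R_0^{\gamma'}\prod_{z<q\le R_0}\Big(1-\frac1q\Big)^{-1}\sum_{m\ z\text{-smooth}}m^{-1+\gamma'}.
\]
Now $X_0^{\gamma-\gamma'}=(\log x)^{-9(1-\theta)/10}$ and $R_0^{\gamma'}=(\log x)^{1/20}$. The product over $q$ is $\ll1+\log R_0/\log z\ll\log_2x$. By Lemma \ref{lem:smooth}, the right side is
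\[
\ll(\log x)^{(1-\theta)/10+1/10}\log_2x\le(\log x)^{0.17}\log_2x.
\]
As $V^{9/10}\ge(\log x)^{0.27}$, we conclude that
\begin{equation}\label{eq:A2}
\sum_{n\in\mathcal A_2}n^{-1+\gamma}\le V^{9/10}.
\end{equation}

\emph{The third class.} Let $R$ run over the numbers $2^iR_0<2T^2$ with $i\ge0$. There are at most $\log x$ of them. We have $\sum_{n\in\mathcal A_3}n^{-s}=\sum_RS_R(s)$, where
\[
S_R(s)=\sum_{\substack{m\le2T^2\\ m\ z\text{-smooth}}}m^{-s}Q_{m,R}(s),\qquad Q_{m,R}(s)=\sum_{\substack{R<r\le2R,\ r\ z\text{-rough}\\ mr\in\mathcal A_3}}r^{-s}.
\]
If $|S_R(s)|\le1/\log x$ on $\mathcal B_j(V)$ for every $R$, then \eqref{eq:A1} and \eqref{eq:A2} give the inequality of the lemma for this $j$. It therefore suffices to prove the following for each $R$: the number $J_R$ of $j$ for which $|S_R|$ exceeds $1/\log x$ somewhere in $\mathcal B_j(V)$ satisfies
\begin{equation}\label{eq:goal}
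J_R\le\exp\Big(V-\frac V\kappa+O\Big(\frac{\kappa V}{\log_2x}\Big)\Big).
\end{equation}

Let $k=\lceil\log T/\log R\rceil$ and $N=(2R)^k$. Since $\log R\ge\theta(\log_2x)/(20\gamma)\ge\log_2x$, we see from \eqref{eq:sizes} that
\begin{equation}\label{eq:k}
k\log_2x\ll\log_2x+\gamma\log T\ll\frac{\kappa V}{\log_2x}.
\end{equation}
In particular $k\le V/e$. Also $T\le R^k\le2T^3$, and hence $N\le T^5\le x$.

Fix $m$, and expand $Q_{m,R}(s)^k=\sum_nd_nn^{-s}$. The coefficients $d_n$ are nonnegative and supported on $z$-rough integers in $(T,N]$. An integer $n$ has at most $k^{\Omega(n)}$ ordered factorizations into $k$ factors, so
\[
d_n\le k^{\Omega(n)}\le U:=k^{\log N/\log z},\qquad\sum_n\frac{d_n}n\le\Big(\sum_{R<r\le2R}\frac1r\Big)^k\le1.
\]
Let $\beta\ge1-\gamma-1/\log x$. The mean value theorem of Montgomery and Vaughan \cite{MV} gives
\[
\int_{-2T}^{2T}|Q_{m,R}(\beta+it)|^{2k}\,dt\ll\sum_n(T+n)d_n^2n^{-2\beta}\ll\sum_nd_n^2n^{-1+2\gamma}\le UN^{2\gamma}.
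\]
By Lemma \ref{lem:smooth}, the sum of $m^{-\beta}$ over $z$-smooth $m\le2T^2$ is at most $e(\log x)^{3/4}\le\log x$. H\"older's inequality now shows that
\begin{equation}\label{eq:moment}
\int_{-2T}^{2T}|S_R(\beta+it)|^{2k}\,dt\ll(\log x)^{2k}UN^{2\gamma}.
\end{equation}

For each $j$ counted by $J_R$, take a disc of radius $1/\log x$ centered at a point of $\mathcal B_j(V)$ where $|S_R|>1/\log x$. Since $|S_R|^{2k}$ is subharmonic, its integral over this disc exceeds $(\log x)^{-2k-2}$. No point lies in more than two of the discs. Integrating \eqref{eq:moment} over $1-\gamma-1/\log x\le\beta\le3$, and using \eqref{eq:sizes} and \eqref{eq:k}, we obtain
\[
J_R\ll(\log x)^{4k+2}N^{2\gamma}U\le U\exp\Big(O\Big(\frac{\kappa V}{\log_2x}\Big)\Big).
\]

It remains to bound $U$. If $k=1$, then $U=1$. If $k\ge2$, then $(k-1)\log R<\log T$, and so
\[
k\log R\,\log k\le\frac{k\log k}{k-1}\log T\le(1+\log k)\log T\le\log V\log T.
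\]
Moreover $\log(2R)=(1+O(1/\log_2x))\log R$, and
\[
\frac{\log V\log T}{\log z}=\frac{\gamma\log_2x\,\log T}{\kappa}\le\Big(1-\frac1\kappa\Big)V.
\]
Thus $\log U\le V-V/\kappa+O(V/\log_2x)$, which proves \eqref{eq:goal}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof1}
We smooth the counting function, express it as a contour integral, and at each height move the contour as far to the left as the size of $D_{T^2}$ allows.

Let $\nu=\lceil\log x\rceil$, $\Delta=10/T$ and $h=\nu\Delta$. Let $\xi$ be the sum of $\nu$ independent random variables, each uniform on $[-\Delta,\Delta]$, and define
\[
\Phi^*(y)=\mathbb E\,\Phi_a(ye^\xi),\qquad W(s)=\mathbb E\,e^{s\xi}=\Big(\frac{\sinh\Delta s}{\Delta s}\Big)^\nu.
\]
Since $|\xi|\le h$,
\begin{equation}\label{eq:sandwich}
\Phi^*(ye^{-h})\le\Phi_a(y)\le\Phi^*(ye^h).
\end{equation}
We have $W(1)=1+O(h)$, and $W(s)\ll1$ for $0\le\Re s\le2$. In the same strip,
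\begin{equation}\label{eq:decay}
|W(s)|\le\Big(\frac T{5|t|}\Big)^\nu\le x^{-3/2}\Big(\frac T{|t|}\Big)^\nu\qquad(|t|\ge T).
\end{equation}
On the line $\Re s=\alpha:=1+1/\log x$ we have $|F(s)|\le F(\alpha)\ll\log x$. Perron's formula and \eqref{eq:decay} therefore give
\begin{equation}\label{eq:perron}
\Phi^*(y)=\frac1{2\pi i}\int_{\alpha-iT}^{\alpha+iT}F(s)W(s)\frac{y^s}s\,ds+O(1)\qquad(x/2\le y\le3x).
\end{equation}

Call an integer $j\in[-T,T)$ \emph{$V$-exceptional} if $|D_{T^2}(s)|>V^{19/20}$ for some $s\in\mathcal B_j(V)$. Apply Lemma \ref{lem:large} to the sets $\{p+b:p\le T^2\}$ and $\{p:p\le T^2\}$. For integers $V\in[V_0,V_1]$, we get
\begin{equation}\label{eq:density}
\#\{j: j\text{ is $V$-exceptional}\}\le\exp\Big(V-\frac V{2\kappa}\Big).
\end{equation}

We claim that no $j$ is $V_0$-exceptional. Indeed, let $s\in\mathcal B_j(V_0)$, so that $1-\Re s\le2(\log x)^{-0.7}$. The primes up to $\exp((\log x)^{0.7})$ contribute $O(\log_2x)$ to $D_{T^2}(s)$. For the others we use Lemma \ref{lem:point} with $Z=x$ and $\lambda=(\log x)^{-0.68}$, as the Vinogradov--Korobov zero-free region permits. If $\log X\ge(\log x)^{0.7}$, then $(\log X/\log x)^2\ge(\log x)^{-0.6}$. Each of the $O(\log x)$ dyadic blocks thus contributes
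\[
\ll(\log x)^{c_2}X^{-\lambda/5}\le(\log x)^{c_2}\exp\big(-\tfrac15(\log x)^{0.02}\big).
\]
Hence $D_{T^2}(s)\ll\log_2x$, and the claim follows.

For each $j$ we can now define $v_j$ as the largest integer in $[V_0,V_1]$ such that $j$ is not $V$-exceptional for any integer $V\in[V_0,v_j]$. If $v_j=V<V_1$, then $j$ is $(V+1)$-exceptional. So by \eqref{eq:density},
\begin{equation}\label{eq:count}
\#\{j:v_j=V\}\ll\exp\Big(V-\frac V{2\kappa}\Big).
\end{equation}
This also holds for $V=V_1$, because there are only $2T\ll e^{V_1/2}$ values of $j$.

Suppose that $j\le t\le j+1$ and $\Re s=1-v/\log x$, where $v$ is real and $V_0\le v\le v_j$. Then $s\in\mathcal B_j(\lceil v\rceil)$, so $|D_{T^2}(s)|\le(v+1)^{19/20}$. Since $T^{v/\log x}\le\exp(\kappa v/\log_2x)$ and $v\ge(\log x)^{3/10}$, Lemma \ref{lem:factor} gives
\begin{equation}\label{eq:F}
|F(s)|\,x^{\Re s-1}\le\exp\Big(-v+O\Big(\frac{\kappa v}{\log_2x}\Big)\Big)\le\exp\Big(-v+\frac v{4\kappa}\Big).
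\end{equation}

Let $\mathcal C$ be the path made of the vertical segments
\[
\Re s=1-v_j/\log x,\quad j\le t\le j+1\qquad(-T\le j<T),
\]
joined by horizontal segments at the integer heights $-T<j<T$. Every segment has length at most $1$. The horizontal segment at height $j$ lies in the wider of the rectangles $\mathcal B_{j-1}(v_{j-1})$ and $\mathcal B_j(v_j)$. Thus \eqref{eq:F} holds on it, with $v\ge\min(v_{j-1},v_j)$. By \eqref{eq:count},
\begin{equation}\label{eq:C}
\begin{split}
\int_{\mathcal C}|F(s)|\,x^{\Re s-1}\,|ds|&\ll\sum_j\exp\Big(-v_j+\frac{v_j}{4\kappa}\Big)\\
&\ll\sum_{V\ge V_0}e^{-V/(4\kappa)}\ll\kappa e^{-V_0/(4\kappa)}\ll\exp(-(\log x)^{1/4}).
\end{split}
\end{equation}

Move the line of integration in \eqref{eq:perron} to $\mathcal C$, crossing the pole at $s=1$. On the two connecting segments at $t=\pm T$ we have $|F(s)|x^{\Re s-1}\le x^{1/2}$. This follows from \eqref{eq:F} where $\Re s\le1-V_0/\log x$, and from Lemma \ref{lem:factor} and the claim above elsewhere. By \eqref{eq:decay}, these segments contribute $O(1)$.

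For $x/2\le y_1<y_2\le3x$ and $s\in\mathcal C$,
\[
\frac{y_2^s-y_1^s}s=\int_{y_1}^{y_2}u^{s-1}\,du\ll(y_2-y_1)x^{\Re s-1}.
\]
Together with \eqref{eq:C}, this shows that
\[
\Phi^*(y_2)-\Phi^*(y_1)=C_aW(1)(y_2-y_1)+O\big((y_2-y_1)\exp(-(\log x)^{1/4})+1\big).
\]
By \eqref{eq:sandwich}, the number $\Phi_a(x+H)-\Phi_a(x)$ lies between the two values of this expression given by $y_1=xe^{\pm h}$, $y_2=(x+H)e^{\mp h}$. In both cases $y_2-y_1=H+O(hx)$. Finally, since $H\ge x/K(x)$,
\[
h\le\frac{hx}H\ll\frac{K(x)\log x}T\ll(\log x)\exp\Big(-\frac{\log x}{\log_2x}\Big).
\]
This is smaller than the stated relative error, so Theorem \ref{thm:main} is proved. \qed

\section{Proof of Theorem \ref{thm:global}}\label{sec:proof2}
In this section we take
\[
T=\exp\big((\log x)^{3/5}(\log_2x)^{2/5}\big),\qquad Z=2T^2,\qquad\mu=\Big(\frac{\log_2Z}{\log Z}\Big)^{2/3},
\]
so that $\mu\log x\asymp\log T$. With $\Delta$, $h$, $W$ and $\Phi^*$ defined from this $T$, the relations \eqref{eq:sandwich}--\eqref{eq:perron} still hold. Lemma \ref{lem:point} is available with the fixed value $\lambda=\min(\delta/2,1/10)$.

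Choose a constant $A\ge c_2+1$ with $c_1A^2\ge2$, and put
\[
X_1=(\log Z)^{A/\mu},\qquad\eta=\frac\mu{2A}.
\]
Let $1-\eta\le\Re s\le2$ and $|t|\le T$. The primes $p\le X_1$ contribute
\[
\ll X_1^\eta\log_2Z=(\log Z)^{1/2}\log_2Z
\]
to $D_{T^2}(s)$. For $X\ge X_1$ we have $(\log X/\log Z)^2\ge A^2\mu$, so the last factor in Lemma \ref{lem:point} is $O(X^{-2\mu})$. The remaining primes therefore contribute
\[
\ll(\log Z)^{c_2+1}X_1^{-\mu}\le1.
\]
Hence $D_{T^2}(s)\ll(\log x)^{1/3}$. Since $\eta\log T=(\log x)^{1/5+o(1)}$, Lemma \ref{lem:factor} shows that $|F(s)|\le\exp(O((\log x)^{1/3}))$ on the left side of this rectangle and on its horizontal sides.

Moving the line in \eqref{eq:perron} to $\Re s=1-\eta$, we find that
\[
\Phi^*(y)=C_ay+O\big(hx+x^{1-\eta}\exp(O((\log x)^{1/3}))\big)\qquad(x/2\le y\le3x).
\]
As $h\ll(\log x)/T$ and $\eta\log x\asymp\log T$, the theorem follows from \eqref{eq:sandwich}. \qed

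\section{Remarks}\label{sec:remarks}
The only properties of $a$ that we used are that it is multiplicative, that $a(p)=p+b$ with a fixed $b=\pm1$, and that $a(p^k)\ge p^k/2$. Both theorems therefore hold for Dedekind's function $\psi$ and for the unitary analogues of $\phi$ and $\sigma$.

To see how far Theorem \ref{thm:main} could be extended, we return to the popular values of $\phi$. Pomerance \cite{Pom} derived the following statement from the hypothesis that the numbers $p-1$ are smooth about as often as other integers of their size.

\begin{conjecture}[Pomerance]
There is a sequence of integers $m\to\infty$ along which $\#\phi^{-1}(m)=m/L(m)^{1+o(1)}$.
\end{conjecture}

\noindent
Fix $\epsilon>0$. For such an $m$, take $x=m-1$ and $H=x/L(x)^{1+\epsilon}$. The fiber above $m$ alone gives
\[
\Phi_\phi(x+H)-\Phi_\phi(x)\ge H\,L(x)^{\epsilon+o(1)}.
\]
So if the conjecture is true, then $K(x)$ cannot be replaced in Theorem \ref{thm:main} by $K(x)^{1+\epsilon}$. Without the conjecture, one can appeal to the recent preprint \cite{Fibers}, which proves that for each $\epsilon>0$ there are infinitely many $m$ with $\#\phi^{-1}(m)>m^{1-\epsilon}$. By the same reasoning, $K(x)$ cannot be replaced by any fixed positive power of $x$.

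One may expect the remainder $\Phi_\phi(x)-C_\phi x$ itself to be at most $x/L(x)^{1+o(1)}$ in absolute value. We have not proved this. Theorem \ref{thm:main} needs only that the exceptional heights in \eqref{eq:density} are sparse, whereas a single exceptional height could produce a large oscillating term in $\Phi_\phi(x)$. Ruling that out seems to require cancellation in $\sum_{p\le X}(p-1)^{it}$ when $\log X$ is much smaller than $(\log|t|)^{2/3}$, which is beyond the reach of Lemma \ref{lem:vino}.

\end{document}
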